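\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{A short proof that planar digraphs of digirth five are 2-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Harutyunyan and Mohar proved that planar digraphs of digirth at least five
are 2-colorable, and even 2-choosable, by a discharging argument with 25
reducible configurations. We give a short proof of their theorem in its list
version. It has two configurations and two discharging rules, and it relies
only on Euler's formula and the Jordan curve theorem.
\end{abstract}

\section{Introduction}

A \DEF{$k$-coloring} of a digraph $D$ assigns one of $k$ colors to each vertex
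so that no directed cycle is monochromatic \cite{N1982}. The \DEF{digirth} of
$D$ is the infimum of the lengths of its directed cycles. The central problem
on coloring planar digraphs is due to Neumann-Lara \cite{N1985} and,
independently, to \v{S}krekovski (see \cite{BFJKM}).

\begin{conjecture}
\label{conj:planar}
Planar digraphs of digirth at least three are $2$-colorable.
\end{conjecture}

Harutyunyan and Mohar \cite{HM} confirmed this for digirth at least five, and
did so for arbitrary lists of two colors. Suppose that each vertex $v$ has a
list $L(v)$ of colors. An \DEF{$L$-coloring} is a choice of colors
$\phi(v)\in L(v)$ under which no directed cycle is monochromatic. We call $D$
\DEF{$2$-choosable} if it has an $L$-coloring whenever all lists have size two.
Taking equal lists shows that such a digraph is 2-colorable.

\begin{theorem}[Harutyunyan and Mohar \cite{HM}]
\label{thm:main}
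Planar digraphs of digirth at least five are $2$-choosable.
\end{theorem}

The proof in \cite{HM} uses ten discharging rules and 25 reducible
configurations. Li and Mohar \cite{LM} later gave a short proof of
2-colorability, valid even for digirth four. They invoke Thomassen's theorem on
Tutte paths \cite{Th} and take the two sides of a cycle in the dual graph as
the color classes, so their argument does not cover lists. We know of no proof
of Theorem~\ref{thm:main} other than the original one.

In this note we prove Theorem~\ref{thm:main} from scratch. The saving comes
from letting the initial charges depend on the directions of the arcs, whereas
the discharging in \cite{HM} takes place in the underlying graph. Nearly all
reducibility arguments can then be replaced by a single observation,
Lemma~\ref{lem:Q1}. Its ingredients come from \cite{HM}: two cycles of
different colors that touch at a vertex, the deletion of an arc to make one of
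them pass through that arc, and the shortening of cycles along chords. Our
second configuration is also one of the 25, and its reducibility is an instance
of the Gallai-type theorem in \cite{HMGallai}. The idea of combining Euler's
formula with a count of sign changes around vertices and faces goes back to
Cauchy's rigidity theorem.

\section{Unavoidable configurations}
\label{sec:unavoidable}

In this section $D$ is a connected plane digraph with at least one arc, whose
underlying graph is simple. Degrees and chords refer to the underlying graph.
A \DEF{$k$-vertex} has degree $k$, and a \DEF{$k^+$-vertex} has degree at least
$k$. The length of the boundary walk of a face $f$ is denoted by $|f|$, and $f$
is a \DEF{triangle} if $|f|=3$.

A \DEF{bow} at a vertex $v$ is a pair of chordless directed cycles whose only
common vertex is $v$. Our two configurations are the following.

\begin{itemize}
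\item[$Q_1$:] A vertex $v$ and an arc incident with $v$ that lies in no bow at $v$.
\item[$Q_2$:] A triangle with three 4-vertices.
\end{itemize}

\begin{theorem}
\label{thm:unavoidable}
If $D$ has digirth at least five, then it contains $Q_1$ or $Q_2$.
\end{theorem}

Two arcs that are consecutive around a vertex $v$ form a \DEF{corner} at $v$,
which lies in the face between them. It is a \DEF{flow corner} if one of its
arcs enters $v$ and the other leaves $v$, and a \DEF{switch corner} otherwise.
A corner is \DEF{wide} if its face is not a triangle. For a vertex or face $x$,
let
\[
   q(x)=\text{the number of wide flow corners at $x$, respectively in $x$.}
\]
Every vertex has an even number of flow corners, and every face has an even
number of switch corners. A face without switch corners is bounded by a
directed closed walk. So if the digirth is at least five, a face of length four
has at most two flow corners, and a triangle has exactly two switch corners,
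one at its \DEF{source} and one at its \DEF{sink}.

\begin{proof}[Proof of Theorem \ref{thm:unavoidable}]
Suppose that $D$ contains neither configuration. Then there is a bow at every
vertex, so all degrees are at least four. A bow $\{C,C'\}$ at $v$ has two
properties.

\begin{itemize}
\item[(B1)] The two arcs of $C$ at $v$ do not alternate around $v$ with those
of $C'$. This follows from the Jordan curve theorem, since the path $C'-v$
avoids $C$.
\item[(B2)] If the two arcs of $C$ (or of $C'$) at $v$ form a corner, then it
is a wide flow corner. Indeed, the cycle is directed, chordless and of length
greater than three.
\end{itemize}

\begin{claim}
\label{cl:local}
Let $v$ be a vertex of $D$.
\begin{itemize}
\item[\rm(a)] If $\deg(v)=4$, then $q(v)\ge2$ and every arc at $v$ belongs to a wide corner at $v$.
\item[\rm(b)] If $\deg(v)=5$, then $q(v)\ge2$.
\item[\rm(c)] If $\deg(v)=6$ and $q(v)=0$, then every switch corner at $v$ is next to a flow corner at~$v$.
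\end{itemize}
\end{claim}

\begin{proof}
Let $e_1,e_2,\dots$ be the arcs at $v$ in cyclic order.

(a) By (B1), the cycles of a bow at $v$ pass through two opposite corners. Now
apply (B2).

(b) A bow at $v$ misses just one arc at $v$, so by (B1) at least one of its
cycles passes through a corner at $v$. Hence there is a wide flow corner, say
$e_1e_2$. Now take a bow at $v$ that contains $e_4$. If one of its cycles
passes through $e_1e_2$, then the other passes through $e_3e_4$ or $e_4e_5$.
So in any case this bow passes through a corner other than $e_1e_2$, and (B2)
applies.

(c) Otherwise three consecutive corners are switch corners, and we may assume
that $e_1,\dots,e_4$ all enter $v$ or all leave $v$. Take a bow $\{C,C'\}$ at
$v$ with $e_4$ on $C$. Each of its cycles uses one of $e_1,\dots,e_4$ and one
of $e_5,e_6$. By (B1), $C$ uses $e_5$. Thus $e_4e_5$ is a wide flow corner,
contrary to $q(v)=0$.
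\end{proof}

Give each vertex $v$ and each face $f$ the initial charge
\[
   c(v)=4\deg(v)+2q(v)-20, \qquad c(f)=6|f|-2q(f)-20 .
\]
(Up to scaling, these are the angle excess of $v$ and the angle deficit of $f$
when wide flow corners have angle $3\pi/5$ and all other corners have angle
$2\pi/5$.) The terms involving $q$ cancel in the sum. By Euler's formula, the
total charge is
\[
   8|E|+12|E|-20|V|-20|F|=-40 ,
\]
where $V$, $E$ and $F$ are the sets of vertices, arcs and faces. We move charge
to each triangle $T$ by two rules.

\begin{itemize}
\item[R1:] For every arc of $T$ between a $5^+$-vertex $u$ and a 4-vertex, in
either direction, $u$ sends 1 to $T$.
\item[R2:] If $T$ has no 4-vertex, then its source and its sink each send 1 to $T$.
\end{itemize}

The \DEF{cost} of a corner at $u$ is the charge that $u$ sends to the face of
this corner. Wide corners cost nothing.

\begin{claim}
\label{cl:cost}
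If $u$ sends charge to $T$ by R1 for an arc $e$, then the corner at $u$ on the
other side of $e$ is wide. Consequently, two consecutive corners at $u$
together cost at most~$2$.
\end{claim}

\begin{proof}
The first statement follows from Claim~\ref{cl:local}(a) at the other end of
$e$. A corner can cost more than 1 only if R1 applies to both of its arcs.
It then costs 2, and both corners next to it are wide.
\end{proof}

We obtain a contradiction by showing that all final charges are nonnegative.

\medskip
\textbf{Faces:} A triangle starts with $-2$. It receives 2 by R2 if it has no
4-vertex. Otherwise, as $Q_2$ is excluded, it has both a 4-vertex and a
$5^+$-vertex, so R1 applies to exactly two of its arcs and it again receives 2.
The other faces keep their charge. If $|f|=4$, then $c(f)=4-2q(f)\ge0$. If
$|f|\ge5$, then $q(f)\le|f|$ gives $c(f)\ge4|f|-20\ge0$.

\medskip
\textbf{4-vertices:} A 4-vertex $u$ sends nothing, and $c(u)=2q(u)-4\ge0$ by
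Claim~\ref{cl:local}(a).

\medskip
\textbf{5-vertices:} A 5-vertex $u$ has $c(u)=2q(u)\ge4$ by
Claim~\ref{cl:local}(b). One of its corners is wide, and the remaining four
split into two consecutive pairs. By Claim~\ref{cl:cost}, $u$ sends at most~4.

\medskip
\textbf{$6^+$-vertices:} Let $u$ have degree $d\ge6$. Summing
Claim~\ref{cl:cost} over the $d$ pairs of consecutive corners shows that $u$
sends at most $d$. Since $c(u)-d=3d+2q(u)-20$, we are done unless $d=6$ and
$q(u)=0$. In that case $c(u)=4$, and no flow corner at $u$ is wide.

Call an arc at $u$ \DEF{mixed} if it lies between a flow corner and a switch
corner at $u$. The number of mixed arcs is even. It is not six, for then $u$
would have exactly three flow corners. It therefore suffices to assign the
units of charge sent by $u$ to distinct mixed arcs.

A switch corner in a triangle is next to a flow corner, by
Claim~\ref{cl:local}(c). That corner is not wide, so the switch corner costs at
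most 1 by Claim~\ref{cl:cost}. Assign this unit to the arc shared by the two
corners. At a flow corner only R1 can apply; assign each such unit to the arc
for which it is sent. The corner on the other side of this arc is wide, hence a
switch corner, so the arc is mixed. A mixed arc can get a unit in the first way
only if its switch corner is not wide, and in the second way only if it is
wide. Thus no arc gets two units, and $u$ sends at most 4.
\end{proof}

\section{Reducibility}

Suppose that Theorem~\ref{thm:main} fails. Choose a counterexample $D$, with
lists $L$ of size two, such that every proper subdigraph of $D$ has an
$L$-coloring. Then $D$ is connected, has at least one arc, and has no parallel
arcs. Because of the digirth, its underlying graph is simple. Fix a plane
embedding of $D$.

\begin{lemma}
\label{lem:Q1}
The digraph $D$ does not contain $Q_1$.
\end{lemma}

\begin{proof}
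Let $e$ be an arc at a vertex $v$, and let $\phi$ be an $L$-coloring of $D-e$.
Let $C$ be a shortest directed cycle of $D$ that is monochromatic under $\phi$.
It exists since $D$ has no $L$-coloring, and it contains $e$.

Now give $v$ the other color in its list, and let $C'$ be a shortest directed
cycle of $D$ that is monochromatic after this change. It contains $v$, since
otherwise it would be a cycle of $D-e$ that is monochromatic under $\phi$.
The paths $C-v$ and $C'-v$ have different colors, so they are disjoint.
Finally, a chord of a directed cycle, whichever way it points, yields a shorter
directed cycle on a subset of the vertices. Hence $C$ and $C'$ are chordless,
and they form a bow at $v$ containing~$e$.
\end{proof}

\begin{lemma}
\label{lem:Q2}
The digraph $D$ does not contain $Q_2$.
\end{lemma}

\begin{proof}
Suppose that $x,y,z$ are 4-vertices that form a triangle. It is not directed,
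so we may assume that its arcs are $x\to y$, $y\to z$ and $x\to z$. By
Lemma~\ref{lem:Q1}, each of $x,y,z$ has exactly two in-neighbors and two
out-neighbors. Let $w$ be the out-neighbor of $y$ other than $z$. Take an
$L$-coloring $\phi$ of $D-\{x,y,z\}$, and color $y,z,x$ from their lists, in
this order, so that
\[
   \phi(y)\ne\phi(w), \qquad \phi(z)\ne\phi(y), \qquad \phi(x)\ne\phi(z).
\]
A monochromatic directed cycle cannot contain $y$, whose out-neighbors are $w$
and $z$. It cannot contain $z$, whose in-neighbors are $x$ and $y$. It
therefore cannot contain $x$, whose out-neighbors are $y$ and $z$. So $\phi$ is
an $L$-coloring of $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The counterexample $D$ contains $Q_1$ or $Q_2$ by
Theorem~\ref{thm:unavoidable}, and contains neither by Lemmas~\ref{lem:Q1}
and~\ref{lem:Q2}.
\end{proof}

\section{Concluding remarks}

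Harutyunyan and Mohar \cite{HM} noted the lack of a simple proof even when the
digirth is large. For digirth at least six, our argument needs neither $Q_2$
nor any discharging rule. The numbers $\deg(v)+q(v)-6$ and $2|f|-q(f)-6$,
taken over all vertices and faces, sum to $-12$. The former are nonnegative by
parts (a) and (b) of Claim~\ref{cl:local}. The latter are nonnegative because a
face of length four or five has at least two switch corners.

In the proof of Theorem~\ref{thm:main}, the absence of directed 4-cycles is
used only for the charge of faces of length four. A directed 4-cycle bounds at
most one face, whose charge is $-4$, while the total charge is $-40$. So the
same proof shows that a planar digraph of digirth four is 2-choosable if it has
at most nine directed 4-cycles. We do not know whether this holds with no bound
on their number. Bensmail, Harutyunyan and Le \cite{BHL} asked whether even
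digirth three suffices, which would imply Conjecture~\ref{conj:planar}.

\end{document}
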